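\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,times,tikz}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\qedsymbol}{$\blacksquare$}

\newcommand{\Net}{\mathcal{N}}
\newcommand{\Alp}{\mathcal{A}}
\newcommand{\cod}[1]{\mathcal{C}_{\mathrm{cod}}\!\left(#1\right)}
\newcommand{\mincut}[1]{\mbox{\textup{min-cut}}\!\left(#1\right)}
\newcommand{\from}[1]{&&[\mbox{from #1}]}

\title{Network Coding for Computing:\\ A Short Proof of the Min-Cut Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A receiver in a directed acyclic network wants the arithmetic sum of the messages of $s$ sources.
Appuswamy, Franceschetti, Karamchandani, and Zeger proved that, for every $\epsilon>0$,
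the computing capacity can be as small as $O(1/(\log s)^{1-\epsilon})$ times the min-cut bound.
Their proof rests on a sumset inequality obtained by compressions.
We give a short proof that uses a different network and only elementary facts about entropy.
The idea is that a receiver which computes the sum at a high rate can also guess each
individual message bit, and these guesses reveal more information than its in-edges can carry.
The proof applies to every alphabet and gives the factor $O(1/\log s)$, which is the best possible order.
\end{abstract}

\section{Introduction}

We study how far the rate of computing a function in a network can fall below the rate permitted by its cuts.
The model is that of Appuswamy, Franceschetti, Karamchandani, and Zeger~\cite{AFKZ},
who defined a min-cut for each network and target function.
They showed that it equals the computing capacity in several cases,
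but that for the arithmetic sum it does not approximate the capacity within any constant factor.
We call the latter result \cite[Theorem~4.7]{AFKZ} the \emph{gap theorem}.
It is the principal technical result of that paper and is the theorem we reprove.
The other headline statement of~\cite{AFKZ}, that the min-cut bounds the capacity for \emph{every} target function,
is false as stated. Huang, Tan, Yang, and Guang~\cite{HTYG} refuted and repaired it,
and their repair leaves the bound for the arithmetic sum unchanged.

The original proof of the gap theorem needs a lower bound on $|A_1+\dots+A_M|$ for large sets $A_i\subseteq\{0,1\}^k$.
This is derived in an appendix of seven lemmas, by compressing the sets and estimating Hamming balls.
One could instead invoke the sharp sumset inequality that grew out of work of Woodall~\cite{Woodall}
and of Hajela and Seymour~\cite{HS}, but the difficulty then moves into its proof.
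Landau, Logan, and Shepp~\cite{LLS} established it by complex analysis,
and Gon\c{c}alves and Radchenko~\cite{GR} recently generalized it using mixed volumes.
Our proof of the gap theorem needs no sumset inequality.

Other converse bounds for the arithmetic sum appear in~\cite{GYYL,GZ,TR16}.
Of these, the entropy argument of Tripathy and Ramamoorthy~\cite{TR16}, for one network with three sources,
is the nearest to ours in method.
Ma, Ishwar, and Gupta~\cite{MIG} showed that cut-set bounds can be loose in order of magnitude
in a different model, that of collocated networks.

The tools we use are standard.
Adding up the information that a message reveals about many independent bits is the usual argument
for random access codes~\cite{ANTV} and for the entropic proof of Chang's inequality~\cite{IMR}.
Lemma~\ref{lem:guess} is a simple estimate of the entropy gained by adding integer random variables,
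a subject studied for example in~\cite{HAT}.
Our network describes counting the edges of a graph in the one-round referee model of~\cite{BMNRST},
and networks built from graphs were used for finite field sums in~\cite{TR14}.
The contribution here is to combine these ingredients into a proof of the gap theorem.

\subsection{Network model and definitions}

A \emph{network} $\Net$ is a finite directed acyclic multigraph with sources $\sigma_1,\dots,\sigma_s$
and a receiver $\rho$, which is not a source and can be reached from every node.
The alphabet is $\Alp=\{0,1,\dots,q-1\}$, where $q\ge2$.

In a $(k,n)$ \emph{network code}, each source holds a vector of $k$ messages from $\Alp$,
and each edge carries a vector in $\Alp^n$.
The vector on an edge is a function of the vectors entering its tail and of the tail's own messages, if any.
The code is a \emph{solution} for a target function $f$ on $\Alp^s$ if, for all messages and all $j\le k$,
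the vectors entering $\rho$ determine the value of $f$ on the $j$-th messages of the sources.
The \emph{computing capacity} $\cod{\Net,f}$ is the supremum of $k/n$ over all $(k,n)$ solutions.
Except in Section~\ref{sec:cut}, $f$ is the \emph{arithmetic sum} $x_1+\dots+x_s$, with addition in the integers.

For a set $C$ of edges, let $I_C$ be the set of indices $i$ such that every directed path
from $\sigma_i$ to $\rho$ meets $C$. If $I_C$ is nonempty, then $C$ is a \emph{cut}.
For the arithmetic sum, the min-cut of~\cite{AFKZ} is
\begin{equation}\label{eq:mincut}
\mincut{\Net,f}=\min_{\text{cuts }C}\ \frac{|C|}{\log_q\big((q-1)|I_C|+1\big)} .
\end{equation}

Logarithms without a subscript are binary.
We write $H$ for entropy, $I(\cdot\,;\cdot)$ for mutual information, and $h$ for the binary entropy function.
Besides the chain rule, subadditivity, and data processing, we use Fano's inequality~\cite{CT}:
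if a function of $O$ equals a bit $X$ with probability $1-\delta$, then $H(X\mid O)\le h(\delta)$.

\subsection{Contributions}

Our main result (Theorem~\ref{th:gap}) exhibits networks with arbitrarily many sources for which
\[
\cod{\Net,f}\le\frac{20}{\log_q s}\cdot\mincut{\Net,f}.
\]
The gap theorem asserts this for $q=2$ with $O(1/(\log s)^{1-\epsilon})$ in place of $20/\log s$.
The whole proof is contained in Sections~\ref{sec:entropy} and~\ref{sec:gap} and uses no result from~\cite{AFKZ}.
Section~\ref{sec:entropy} gives an upper bound on the rate in any network (Theorem~\ref{th:entropy}).
Section~\ref{sec:gap} applies it to a network with one source for each pair of relays.

Section~\ref{sec:cut} is background and recalls the correct form of the min-cut bound.
The Appendix, which is independent of the rest, shows that the networks used in~\cite{AFKZ}
can also be handled briefly.

\section{The min-cut upper bound}\label{sec:cut}

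The bound claimed in \cite[Theorem~2.1]{AFKZ} fails for $f=x_1x_2+x_3$ over $\mathbb{F}_2$ in a network
with five nodes, where rate $2$ is achievable and the claimed bound is at most $3/2$ \cite[Example~1]{HTYG}.
The corrected statement is as follows.

Given a cut $C$, let $J_C$ index the sources outside $I_C$ from which some directed path uses an edge of $C$.
Fix values $c$ for the sources in $J_C$.
Call two values $a,b$ for the sources in $I_C$ \emph{equivalent} if $f(a,c,y)=f(b,c,y)$
for all values $y$ of the remaining sources.
Let $W_{C,f}$ be the number of equivalence classes, maximized over $c$.

\begin{theorem}[Huang, Tan, Yang, and Guang~\cite{HTYG}]
For any target function $f$ and any cut $C$, every $(k,n)$ solution satisfies $(W_{C,f})^k\le q^{n|C|}$.
\end{theorem}

\begin{proof}
Hold the sources in $J_C$ at a maximizing $c$ in all $k$ components.
The vectors on $C$ then depend only on the messages in $I_C$.
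The receiver's input is determined by these vectors and the messages outside $I_C$.
Hence two assignments of messages to $I_C$ that agree on $C$ are equivalent in every component.
\end{proof}

For the arithmetic sum, $W_{C,f}=(q-1)|I_C|+1$, so \eqref{eq:mincut} is a valid upper bound on $\cod{\Net,f}$.

\section{An entropy upper bound on the computing rate}\label{sec:entropy}

The following lemma says that integer noise of small entropy cannot hide a bit that is added to it.
All random variables take finitely many values.

\begin{lemma}\label{lem:guess}
If $X$ is uniform on $\{0,1\}$ and independent of the pair $(V,Y)$, and $Y$ is integer-valued, then
\[
I(X;\,V,X+Y)\ \ge\ \tfrac12\cdot4^{-H(Y\mid V)} .
\]
\end{lemma}

\begin{proof}
Let $y(V)$ be a most likely value of $Y$ given $V$, and let $p=\Pr[Y=y(V)]$.
By Jensen's inequality,
\[
p\ \ge\ \mathbb{E}\big[P_{Y\mid V}(Y\mid V)\big]\ \ge\ 2^{-H(Y\mid V)} .
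\]
Guess that $X=1$ if $X+Y>y(V)$, and that $X=0$ otherwise.
When $Y=y(V)$, the guess is correct.
When $Y\ne y(V)$, the guess is $1$ if $Y>y(V)$ and $0$ if $Y<y(V)$, whatever $X$ is,
so it is correct with probability $1/2$.
The error probability is therefore $(1-p)/2$, and Fano's inequality gives
\[
I(X;\,V,X+Y)\ \ge\ 1-h\Big(\frac{1-p}{2}\Big)\ \ge\ \frac{p^2}{2}.
\]
The last step holds because the middle expression and its derivative vanish at $p=0$,
while its second derivative is $1/((1-p^2)\ln2)>1$.
\end{proof}

\begin{theorem}\label{th:entropy}
Suppose that the receiver has $D$ in-edges, and that for each source
at most $w$ of them lie on directed paths from that source.
If there is a $(k,n)$ solution for the arithmetic sum, then $r=(n/k)\log q$ satisfies
\[
D\,r\ \ge\ \frac{s}{2}\cdot4^{-wr}.
\]
\end{theorem}

\begin{proof}
Each edge carries at most $rk$ bits.
Let the messages $X_{ij}$, for $i\le s$ and $j\le k$, be independent and uniform on $\{0,1\}\subseteq\Alp$.
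Let $Z$ be the list of vectors entering the receiver.
The sums $T_j=\sum_i X_{ij}$ are functions of $Z$.

Fix a source $\sigma_i$, and let $W$ be the part of $Z$ on the edges that $\sigma_i$ cannot reach.
The rest of $Z$ occupies at most $w$ edges, so
\begin{equation}\label{eq:local}
H(T_1,\dots,T_k\mid W)\ \le\ wrk .
\end{equation}
Put
\[
V_j=(W,T_1,\dots,T_{j-1}),\qquad Y_j=T_j-X_{ij}.
\]
Both are functions of the messages other than $X_{ij}$, so $X_{ij}$ is independent of $(V_j,Y_j)$.
Consequently $H(Y_j\mid V_j)=H(T_j\mid V_j,X_{ij})\le H(T_j\mid V_j)$,
and the chain rule together with \eqref{eq:local} gives
\begin{equation}\label{eq:noise}
\sum_{j=1}^k H(Y_j\mid V_j)\ \le\ wrk .
\end{equation}
Since $V_j$ and $X_{ij}+Y_j=T_j$ are functions of $Z$,
\begin{align*}
\sum_{j=1}^k I(X_{ij};Z)
&\ge\frac12\sum_{j=1}^k4^{-H(Y_j\mid V_j)} \from{Lemma~\ref{lem:guess}}\\
&\ge\frac k2\cdot4^{-wr} \from{\eqref{eq:noise} and convexity}.
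\end{align*}

Now sum over the sources. The messages $X=(X_{ij})$ are independent bits, so subadditivity of entropy yields
\[
Drk\ \ge\ H(Z)\ \ge\ sk-H(X\mid Z)\ \ge\ \sum_{i,j}I(X_{ij};Z)\ \ge\ \frac{sk}{2}\cdot4^{-wr}. \qedhere
\]
\end{proof}

\section{The gap between the capacity and the min-cut}\label{sec:gap}

Theorem~\ref{th:entropy} is strong when $w$ is small and the sources greatly outnumber the receiver's in-edges.
The next network has both properties, yet separating many of its sources takes many edges.

\begin{definition}
For $d\ge3$, the network $\Net_d$ has relays $v_1,\dots,v_d$, each with one edge to $\rho$.
For every pair $1\le a<b\le d$ it has a source $\sigma_{ab}$, with one edge to $v_a$ and one to $v_b$
(see Figure~\ref{fig:net}). Thus $s=\binom d2$.
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=latex,
  vtx/.style={draw,circle,inner sep=1pt,minimum size=7mm,font=\small}]
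\node[vtx] (r) at (4.5,-1.3) {$\rho$};
\foreach \ia in {1,2,3,4}{
  \node[vtx] (v\ia) at (1.8*\ia,0) {$v_{\ia}$};
  \draw[->] (v\ia)--(r);}
\foreach \ia/\ib/\px in {1/2/1,1/3/2.4,1/4/3.8,2/3/5.2,2/4/6.6,3/4/8}{
  \node[vtx] (s\ia\ib) at (\px,1.8) {$\sigma_{\ia\ib}$};
  \draw[->] (s\ia\ib)--(v\ia);
  \draw[->] (s\ia\ib)--(v\ib);}
\end{tikzpicture}
\caption{The network $\Net_4$, which has six sources and four relays.}\label{fig:net}
\end{figure}

\begin{theorem}\label{th:gap}
For every $q\ge2$ and $d\ge3$, the arithmetic sum target function $f$ satisfies
\[
\cod{\Net_d,f}\ \le\ \frac{20}{\log_q s}\cdot\mincut{\Net_d,f}.
\]
\end{theorem}

\begin{proof}
We first show that $\mincut{\Net_d,f}\ge1$.
Let $C$ be a cut. For each source that it separates, choose an edge of $C$
on each of that source's two paths to $\rho$.
Every edge of $\Net_d$ touches exactly one relay, so the chosen pair of edges identifies the source.
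Hence $|I_C|\le\binom{|C|}2$, and by the binomial theorem
\[
(q-1)|I_C|+1\ \le\ 1+\binom{|C|}{2}(q-1)^2\ \le\ q^{|C|}.
\]
So every ratio in \eqref{eq:mincut} is at least $1$.

Next, consider any $(k,n)$ solution and let $r=(n/k)\log q$.
Theorem~\ref{th:entropy} with $D=d$ and $w=2$ gives $d-1\le4r\cdot16^r$. Therefore
\[
d\ \le\ (1+4r)\,16^r\ \le\ e^{4r}\,16^r\ \le\ 2^{10r}.
\]
Since $s\le d^2$, we obtain $\log s\le20r$, that is, $k/n\le20/\log_q s$.
\end{proof}

Letting $d\to\infty$ proves the gap theorem for every $\epsilon>0$, and also for $\epsilon=0$.

\begin{remark}
The order $1/\log s$ cannot be improved.
By \cite[Theorem~3.6]{AFKZ}, every network satisfies $\cod{\Net,f}\ge\min_C|C|/\log_q P$,
where $P$ is the least prime exceeding $s(q-1)$.
Bertrand's postulate gives $P\le2s(q-1)\le q^2s$, and \eqref{eq:mincut} gives $\mincut{\Net,f}\le\min_C|C|$.
Thus every network satisfies
\[
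\cod{\Net,f}\ \ge\ \frac{1}{2+\log_q s}\cdot\mincut{\Net,f}.
\]
\end{remark}

\section{Conclusions}

For the arithmetic sum, the largest possible ratio of the min-cut to the computing capacity has order $\log s$,
and this order is attained when each source is heard by just two relays.
A cut accounts only for the partial sum of the sources it separates.
It overlooks the information about individual messages that the receiver must acquire along with the sum.
We have not optimized the constant in Theorem~\ref{th:gap},
and we do not know the exact capacity of $\Net_d$ for large $d$.

\section{Appendix}

The proof in~\cite{AFKZ} uses $q=2$ and a network $\Net_{M,L}$ with $M$ sources and one relay.
Each source has one edge to $\rho$ and $L$ parallel edges to the relay,
and the relay has $L$ parallel edges to $\rho$.
Nothing above depends on these networks.
For readers interested in them, one lemma can replace the compression argument.
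It uses the familiar induction on coordinates (see \cite{HS,GR}),
with a two-case split in place of the sharp one-dimensional inequality.

\begin{lemma}\label{lem:sumset}
Let $\lambda>1$ and let $x$ be real.
If $A_1,\dots,A_M\subseteq\{0,1\}^k$ satisfy $\prod_i|A_i|\ge\lambda^x(1+1/\lambda)^{kM}$, then
\[
|A_1+\dots+A_M|\ \ge\ (M+1)^{x/M}.
\]
\end{lemma}

\begin{proof}
We use induction on $k$. If $k=0$, then $x\le0$ and the claim is trivial.
Otherwise, split each $A_i$ into two parts according to the first coordinate.
Call $A_i$ \emph{balanced} if both parts have at least $|A_i|/(1+\lambda)$ elements,
and let $t$ be the number of balanced sets.

From each unbalanced set keep the larger part, which has more than $\lambda|A_i|/(1+\lambda)$ elements.
Given $u\in\{0,\dots,t\}$, keep the part with first coordinate $1$ from $u$ of the balanced sets,
and the part with first coordinate $0$ from the others.
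The product of the sizes of the kept parts is at least
\[
\lambda^{-t}\Big(\frac{\lambda}{1+\lambda}\Big)^{M}\prod_i|A_i|
\ \ge\ \lambda^{x-t}(1+1/\lambda)^{(k-1)M}.
\]
By the induction hypothesis, applied to the last $k-1$ coordinates,
these parts have at least $(M+1)^{(x-t)/M}$ distinct sums.
Different values of $u$ give sums with different first coordinates.
Bernoulli's inequality $t+1\ge(M+1)^{t/M}$ completes the proof.
\end{proof}

\begin{corollary}\label{cor:NML}
For every $\lambda>1$,
\[
1\ \le\ \cod{\Net_{M,L},f}\ \le\ \frac{1+L\log\lambda/\log(M+1)}{1-\log(1+1/\lambda)} .
\]
\end{corollary}

\begin{proof}
The direct edges achieve rate $1$.
In any $(k,n)$ solution, source $\sigma_i$ sends the same vector on its direct edge
for all message vectors in some set $A_i$ of size at least $2^{k-n}$.
On $A_1\times\dots\times A_M$ the relay's output determines the sum, so $|A_1+\dots+A_M|\le2^{nL}$.
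Lemma~\ref{lem:sumset} applies with $x$ defined by $(x/M)\log\lambda=k-n-k\log(1+1/\lambda)$.
It gives $(x/M)\log(M+1)\le nL$, which rearranges to the stated bound on $k/n$.
\end{proof}

If $L=o(\log M)$, then letting $M\to\infty$ and afterwards $\lambda\to\infty$
shows that the capacity tends to $1$. This is \cite[Lemma~7.1]{AFKZ}.

Finally, a cut that separates $m\ge1$ sources has at least $L+m$ edges,
and $(L+m)/\log(m+1)\ge L/\log(L+1)$, as one sees by treating $m\le L$ and $m\ge L$ separately.
Taking $L=\lceil\log M\rceil$ and $\lambda=2$ in Corollary~\ref{cor:NML},
the ratio of the capacity to the min-cut is $O(\log\log M/\log M)$.
This proves the gap theorem on its original family of networks as well.

\end{document}
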